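\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step (#1).}}
\DeclareMathOperator{\re}{Re}
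\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[ASCLT for random multiplicative functions]{Almost sure central limit theorem for Steinhaus random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)$ be the partial sums of a Steinhaus random multiplicative function. Gorodetsky and Wong proved that $(\log\log x)^{1/4}M(x)/\sqrt x$ converges in law to a Gaussian mixture, whose random variance $V_\infty$ comes from critical multiplicative chaos. We determine the distribution of these sums when the function is fixed and $x$ varies. For almost every realization, their distribution under the weight $dx/(x\log x)$ converges to the complex Gaussian law whose variance is the $V_\infty$ of that realization. Under the usual logarithmic weight $dx/x$ the same limit holds in probability. It fails almost surely, and no deterministic normalization produces a non-trivial almost sure limit. The proof combines an integration by parts over the large primes with the Poincar\'e inequality and a rate of convergence for the chaos.
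\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sums
\begin{equation}\label{MY}
M(x)\coloneqq\sum_{n\le x}f(n)
\qquad\text{and}\qquad
Y(x)\coloneqq\frac{(\log\log x)^{1/4}}{\sqrt x}\,M(x),
\end{equation}
where $f$ is a \emph{Steinhaus random multiplicative function}: $f$ is completely multiplicative, and its values at the primes are independent and uniform on the unit circle. We put $Y(x)=0$ for $x<e$. Our question is how the values $Y(x)$ are distributed along a single realization of $f$.

\subsection{Central limit theorems for random multiplicative functions}

Random multiplicative functions were introduced by Wintner \cite{Win44} as a model for the M\"obius function. Although $\E|M(x)|^2=\lfloor x\rfloor$, Harper \cite[Theorem 1]{Har20} showed that $\sqrt x$ is not the typical size of $M(x)$. He proved that
\begin{equation}\label{harper}
\E|Y(x)|\asymp1\qquad\text{as $x\to\infty$},
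\end{equation}
and asked for the limit law of $Y(x)$. After partial progress by Hardy \cite{Hardy}, this was answered by Gorodetsky and Wong \cite{GW25}; we recall their result in Section \ref{SS13}. Gaussian limits are known for sums over short intervals and other sparse sets; see, for example, \cite{CS12,SX23,HSX26}.

All these theorems fix $x$ and average over $f$. For a fixed $f$, the large values of $M$ are now well understood. The almost sure lower bound of \cite{Har23} has been matched, at the level of the exponent of $\log\log x$, in \cite{DP26,Ver26}, and laws of the iterated logarithm for related sums appear in \cite{BI26a,BI26b}. Distributional results for a fixed typical $f$ are available for short moving intervals \cite{PWX24,Mov26}. As far as we know, the corresponding problem for the full sum $M(x)$ has remained open.

\subsection{Almost sure central limit theorems}

If $f$ is replaced by independent signs, the answer is the almost sure central limit theorem (ASCLT) of \cite{Bro88,Sch88,LP90}: almost surely, the normalized partial sums are asymptotically Gaussian under the weight $dx/x$. We refer to \cite{BC01} for extensions. The same weight is the standard one in prime number theory. Assuming the Riemann hypothesis and the bound $\sum_{0<\operatorname{Im}\rho\le T}|\zeta'(\rho)|^{-2}\les T$ over the zeros of $\zeta$, Ng \cite{Ng04} proved that the Mertens function divided by $\sqrt x$ has a limiting distribution under $dx/x$. We will need this weight and a slower one.

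\begin{definition}\label{def1}
For a measurable function $\Psi:[1,\infty)\to\C^d$ and $R>e$, the \emph{logarithmic} and the \emph{doubly logarithmic} distributions of $\Psi$ are the probability measures
\[
\nu_R[\Psi]\coloneqq\frac1{\log R}\int_1^R\delta_{\Psi(x)}\frac{dx}{x},
\qquad
\rho_R[\Psi]\coloneqq\frac1{\log\log R}\int_e^R\delta_{\Psi(x)}\frac{dx}{x\log x}.
\]
\end{definition}

\begin{remark}\label{rem1}
(i) For a probability measure $\nu$ on $\C^d$, put $\wh\nu(c)=\int\exp(i\re\sum_\alpha c_\alpha z_\alpha)\,\nu(dz)$ for $c\in\C^d$. Weak convergence to a probability measure, written ``$\Longrightarrow$'', is equivalent to convergence in the metric
\[
\dist(\nu,\nu')\coloneqq\int_{\C^d}|\wh\nu(c)-\wh\nu'(c)|\,e^{-|c|^2}dc .
\]
Indeed, convergence in this metric gives the convergence of the integrals of all Schwartz functions.

(ii) Convergence in law of $Y(x)$ does not by itself identify the limit of $\nu_R[Y]$ or $\rho_R[Y]$. The joint behavior of $Y$ at distant points matters, and here each small prime affects $Y(x)$ for all large $x$.
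\end{remark}

\subsection{Critical chaos and the main results}\label{SS13}

Put $\omega(\tau)=\frac1{2\pi}(\frac14+\tau^2)^{-1}$, which is a probability density on $\R$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2 and Theorem 1.3]{GW25}}]\label{thm:GW}
There is a non-atomic random Radon measure $m_\infty$ on $\R$ such that, for every bounded continuous $\varphi$,
\[
\sqrt{\log\log y}\int_\R\varphi(\tau)\prod_{p\le y}\frac{1-1/p}{|1-f(p)p^{-1/2-i\tau}|^2}\,\omega(\tau)\,d\tau
\xrightarrow[y\to\infty]{\PP}V(\varphi)\coloneqq\int_\R\varphi\,\omega\,dm_\infty .
\]
Almost surely, $0<V_\infty\coloneqq V(1)<\infty$. Moreover, $Y(x)$ converges in law to $\sqrt{V_\infty}$ times an independent standard complex Gaussian variable.
\end{theorem}

The measure $m_\infty$ is a critical multiplicative chaos; see also \cite{SW20,HKK26}. We will not use the last assertion of Theorem \ref{thm:GW}.

To include the local behavior of $M$, fix $s_1,\dots,s_d\ge0$ and let
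\[
\bY(x)\coloneqq(\log\log x)^{1/4}\Big(\frac{M(xe^{-s_\alpha})}{\sqrt{xe^{-s_\alpha}}}\Big)_{1\le\alpha\le d}
\]
for $x\ge e$, with $\bY(x)=0$ for $x<e$. Let $\bg$ be the centered, circularly symmetric Gaussian law on $\C^d$ with the covariance matrix $\big(V(e^{-i(s_\alpha-s_\beta)\tau})\big)_{\alpha,\beta}$. This law depends on $f$. Our first result is the following ASCLT.

\begin{theorem}\label{main1}
Almost surely, $\rho_R[\bY]\Longrightarrow\bg$ as $R\to\infty$. In particular, for almost every $f$ and every bounded continuous $g:\C\to\R$,
\[
\frac1{\log\log R}\int_e^Rg\big(Y(x)\big)\frac{dx}{x\log x}\longrightarrow
\frac1{\pi V_\infty}\int_\C g(z)\,e^{-|z|^2/V_\infty}\,dz .
\]
\end{theorem}

Thus, in the variable $\log x$, a typical realization looks locally like a stationary Gaussian process with the spectral measure $\omega\,dm_\infty$. Our second result shows that the classical weight $dx/x$ cannot be used in Theorem \ref{main1}.

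\begin{theorem}\label{main2}
{\rm(i)} As $R\to\infty$, $\dist(\nu_R[\bY],\bg)\to0$ in probability.

{\rm(ii)} Let $H:[1,\infty)\to[0,\infty)$ be any deterministic measurable function. Almost surely, $\nu_R[HM]$ does not converge weakly to any probability measure other than $\delta_0$. Moreover, the family $\{\nu_R[Y]\}_{R>e}$ is almost surely not tight.

{\rm(iii)} Almost surely,
$\displaystyle\limsup_{R\to\infty}\frac{\sqrt{\log\log R}}{\log R}\int_1^R\frac{|M(x)|^2}{x^2}\,dx=\infty$.
\end{theorem}

So the analogue of Ng's theorem is true in probability and false almost surely. The failure comes from rare upward excursions of the chaos approximation. The same excursions are known for the critical branching random walk, by the work of A\"id\'ekon and Shi \cite{AS14} and Hu \cite{Hu15}.

Section \ref{S2} fixes the notation and proves a rate of convergence for the chaos in Theorem \ref{thm:GW}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{S3}. Appendix \ref{APP} contains the proofs of three technical lemmas.

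\section{Preliminaries}\label{S2}

\subsection{Notations}

The letter $p$ always denotes a prime. For real $k\ge-1$, let $y_k=\exp(e^k)$ and $\F_k=\sigma(f(p):p\le y_k)$. We write $\E_k$ and $\Var_k$ for the conditional expectation and variance given $\F_k$, always computed by integrating out the primes $p>y_k$. A positive integer is \emph{$k$-smooth} if all its prime factors are at most $y_k$, and \emph{$k$-rough} if they all exceed $y_k$. We put $\|\xi\|_0=\E\min(1,|\xi|)$, which satisfies the triangle inequality, and $\wh g(\tau)=\int_\R g(s)e^{-i\tau s}ds$.

For $t\in\R$, let $X(t)=e^{-t/2}M(e^t)$. Then $X_k(t)\coloneqq\E_kX(t)$ is the same sum restricted to $k$-smooth integers. Define
\[
F_k(s)=\prod_{p\le y_k}\Big(1-\frac{f(p)}{p^s}\Big)^{-1},\qquad
P_k=\prod_{p\le y_k}\Big(1-\frac1p\Big)\asymp e^{-k},
\]
\[
Z_k(\tau)=P_k|F_k(\tfrac12+i\tau)|^2,\qquad G_k(\tau)=\log\big(P_kZ_k(\tau)\big),
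\]
\[
W_k(\varphi)=\int_\R\varphi Z_k\,\omega\,d\tau,\qquad W_k=W_k(1),\qquad Q_k=\int_\R Z_ke^{G_k}\omega^2\,d\tau .
\]
Both $Z_k(\tau)$ and $W_k$ are positive martingales in $k$ with mean one. Theorem \ref{thm:GW} says that $\sqrt k\,W_k(\varphi)\to V(\varphi)$ in probability. Since $\wh X_k(\tau)=F_k(\frac12+i\tau)/(\frac12+i\tau)$, Plancherel's theorem gives $W_k=P_k\int|X_k|^2$.

For $c\in\C^d$, we put
\[
U(t)=\sum_\alpha c_\alpha X(t-s_\alpha)=\sum_n\frac{f(n)}{\sqrt n}\,\kappa(t-\log n),
\qquad
\varphi_c(\tau)=\Big|\sum_\alpha c_\alpha e^{-is_\alpha\tau}\Big|^2,
\]
where $\kappa(s)=\sum_\alpha c_\alpha e^{-(s-s_\alpha)/2}\ind_{\{s\ge s_\alpha\}}$. With $U_k(t)=\E_kU(t)$, we have
\begin{equation}\label{Uk}
W_k(\varphi_c)=P_k\int_0^\infty|U_k(s)|^2ds,\qquad \wh\bg(c)=e^{-V(\varphi_c)/4}.
\end{equation}
Implicit constants may depend on $c$, on the $s_\alpha$, and on the test function $\varphi$.

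\subsection{Preliminary results}

The variables $f(n)$ are orthonormal. Applying this to the square of a sum, together with the Cauchy--Schwarz inequality, we get
\begin{equation}\label{hyper}
\E\Big|\sum_na_nf(n)\Big|^4\le\Big(\sum_n|a_n|^2d_2(n)\Big)^2,
\end{equation}
where $d_2$ is the divisor function. In particular,
\begin{equation}\label{mom}
\|U(t)\|_2\les1,\qquad\|U(t)\|_4^2\les1+|t|,
\end{equation}
and the same holds when some of the integers $n$ are omitted from $U$. The identity $\E|1-f(p)p^{-1/2}|^{-4}=(1+\frac1p)(1-\frac1p)^{-3}$ gives
\begin{equation}\label{F4}
\E Z_k(\tau)^2\les e^{2k},\qquad
\E_k|F_{k'}(\tfrac12+i\tau)|^4\les e^{4(k'-k)}|F_k(\tfrac12+i\tau)|^4\quad(k'\ge k).
\end{equation}

Let $\partial_p$ be the derivative with respect to the argument of $f(p)$. Then
\begin{equation}\label{der}
\partial_pU(s)=i\sum_{r\ge1}\frac{f(p)^r}{p^{r/2}}U(s-r\log p),\qquad
\partial_pG_k(\tau)=2\re\Big(i\sum_{r\ge1}\frac{f(p)^r}{p^{r/2+ir\tau}}\Big),
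\end{equation}
the latter for $p\le y_k$. The Poincar\'e inequality on a product of circles states that, for a $C^1$ function $\xi$ of finitely many $f(p)$,
\begin{equation}\label{poinc}
\Var_k(\xi)\le\sum_{p>y_k}\E_k|\partial_p\xi|^2 .
\end{equation}

The next three lemmas are proved in Appendix \ref{APP}. Let $w_p$ be independent and uniform on the unit circle, and put $S_k=\sum_{p\le y_k}2\log|1+w_pp^{-1/2}|$. The steps of this walk are centered, of size $O(p^{-1/2})$, bounded above by $2$, and have variance $2/p+O(p^{-2})$.

\begin{lemma}\label{lem:walk}
{\rm(i)} For every $\tau$ and $k$, under the probability measure $Z_k(\tau)\,d\PP$, the process $(G_q(\tau))_{q\le k}$ has the law of $(S_q)_{q\le k}$.

{\rm(ii)} For $b\ge0$ and $j\ge1$, let $\mathcal B=\{S_q\le b\text{ for all }q\le j\}$. Then
\[
\PP(\mathcal B)\les(1+b)j^{-1/2},\qquad
\E\big[e^{S_j}(1+b-S_j)^2;\mathcal B\big]\les e^b(1+b)j^{-3/2}.
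\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
{\rm(i)} For $j\ge1$, put $\Lambda_{q,j}=e^{-j}\int_0^\infty\exp(se^{-j})|X_q(s)|^2ds$ and $\Lambda_j=\sup_{q\le j}\Lambda_{q,j}$. Then $\E\Lambda_{j,j}\les1$, and $\PP(\Lambda_j>\lambda)\les1/\lambda$ for all $\lambda>0$.

{\rm(ii)} Let $\Phi_k(w)$ be the sum of $1/m$ over the $k$-rough integers $m\le e^w$. For large $k$ and $0\le w\le ke^k$, we have $\Phi_k(w)=P_k\big(w+O(e^k\log k)\big)$.
\end{lemma}

\begin{lemma}\label{lem:primes}
{\rm(i)} For $k\ge1$ and $g\in H^1(\R)$,
\[
\sum_{p>y_k}\frac{|g(\log p)|^2}{p}\les e^{-k}\int_\R\big(|g|^2+e^{-8k}|g'|^2\big).
\]

{\rm(ii)} Let $T\ge2$ and $t,t'\in[0,T]$, and put $g(s)=\ov{U(t-s)}\,U(t'-s)$. For any interval $J\subset[\sqrt T,\infty)$,
\[
\E\Big|\sum_{\log p\in J}\frac{\log p}{p}\,g(\log p)-\int_Jg(s)\,ds\Big|\les\sqrt T .
\]
\end{lemma}

\subsection{A rate of convergence for the chaos}

Convergence in probability does not yield almost sure convergence of averages, so we need a rate in Theorem \ref{thm:GW}. The barrier and the change of measure below are used as in \cite{Har20}. Comparing $W_k$ with a derivative martingale at an earlier time is the strategy used for branching random walks in \cite{AS14,BM19}.

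\begin{proposition}\label{prop:chaos}
Let $k$ be a large integer. Put $b(\tau)=\log\big(k^{1/15}(1+\tau^2)\big)$ and
\[
\G_j=\{G_q(\tau)\le b(\tau)\text{ for all real }q\le j\text{ and all }\tau\in\R\}\in\F_j .
\]
Then the following bounds hold.
\begin{enumerate}
\item[\rm(i)] $\PP(\G_{2k}^c)\les k^{-1/16}$.
\item[\rm(ii)] $\E[W_k;\G_k]\les k^{-1/2}\log k$ and $\E[Q_k;\G_k]\les k^{-3/2+1/15}\log k$.
\item[\rm(iii)] $\|\sqrt k\,W_k(\varphi)-V(\varphi)\|_0\les k^{-1/25}$ for every bounded continuous $\varphi:\R\to\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $q\le2k$ and $j=\max(1,\lceil q\rceil)$. We have
\[
e^{G_q(\tau)}\le(1+\tau^2)P_q^2\Big(\int_0^\infty|X_q(s)|\,ds\Big)^2 .
\]
Split the integral at $3e^j\log k$ and apply the Cauchy--Schwarz inequality to each part. This gives
\[
e^{G_q(\tau)}\les(1+\tau^2)\big(W_q\log k+k^{-3}\Lambda_j\big).
\]
By Doob's inequality and Lemma \ref{lem:smooth}(i), with probability $1-O(k^{-1/16})$ we have $\sup_qW_q\le k^{1/16}$ and $\Lambda_j\le k^3$ for all integers $1\le j\le2k$. For large $k$, these bounds imply $\G_{2k}$.

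(ii) For each $\tau$, keep only the barrier at that $\tau$ and apply Lemma \ref{lem:walk}. Then integrate in $\tau$, using $e^{b}\omega^2\les k^{1/15}\omega$ and $\int(1+b)\,\omega\,d\tau\les\log k$.

(iii) Let $j_0=\lfloor k^{1/3}\rfloor$, $B=b+1$, and
\[
D=\pi^{-1/2}\int_\R\varphi Z_{j_0}(B-G_{j_0})\,\omega\,d\tau .
\]
We claim that
\begin{equation}\label{claim}
\|\sqrt n\,W_n(\varphi)-D\|_0\les k^{-1/25}\qquad\text{for }n\in\{k,2k\}.
\end{equation}
This gives $\|\sqrt k\,W_k(\varphi)-\sqrt{2k}\,W_{2k}(\varphi)\|_0\les k^{-1/25}$. Summing along $k,2k,4k,\dots$ and using Theorem \ref{thm:GW}, we obtain (iii). It remains to prove \eqref{claim}.

Fix a smooth odd non-decreasing function $\chi$ with $\chi=1$ on $[1,\infty)$. For integers $j_0\le j\le n$, put
\[
h_j(x)=\E\chi\big(x-(S_n-S_j)\big),\qquad N_j=\int_\R\varphi Z_j\,h_j(B-G_j)\,\omega\,d\tau .
\]
By Lemma \ref{lem:walk}(i) and the independence of the primes, $N_j=\E_jN_n$. On $\G_{2k}$ we have $N_n=W_n(\varphi)$.

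Let $\sigma_j^2=\Var(S_n-S_j)=2(n-j)+O(1)$, and let $\bar h_j$ be the convolution of $\chi$ with the centered Gaussian law of variance $\sigma_j^2$. Replacing the steps by Gaussians one at a time, as in Lindeberg's method, we get
\[
|h_j-\bar h_j|+|h_j'-\bar h_j'|\les\sum_{p>y_j}p^{-3/2}\les y_j^{-1/2}.
\]
The function $\bar h_j$ is odd, and $\chi'\ge0$ has compact support and integral $2$. Hence $|\bar h_j'|\les(1+\sigma_j)^{-1}$, and for $\sigma_j\ge1$ we have $\bar h_j(x)=\sqrt{2/\pi}\,x/\sigma_j+O((1+|x|^3)\sigma_j^{-3})$. It follows that
\begin{equation}\label{hbound}
|h_j(x)|+|h_j'(x)|\les\frac{1+|x|}{\sqrt{1+n-j}},\qquad
\Big|\sqrt n\,h_{j_0}(x)-\frac x{\sqrt\pi}\Big|\les\frac{j_0}{k}(1+|x|^3).
\end{equation}
Since $\E|S_{j_0}|^3\les j_0^{3/2}$, the second bound and Lemma \ref{lem:walk}(i) yield
\begin{equation}\label{start}
\E|\sqrt n\,N_{j_0}-D|\les j_0^{5/2}/k\les k^{-1/6}.
\end{equation}

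We now estimate the increments of $N$. Fix $j_0\le j<n$ and put
\[
\psi=\varphi\,Z_{j+1}\,(h_{j+1}-h_{j+1}')(B-G_{j+1})\,\omega .
\]
For $y_j<p\le y_{j+1}$, we have $\partial_pN_{j+1}=\int\psi\,\partial_pG_{j+1}\,d\tau$. By \eqref{der},
\[
|\partial_pN_{j+1}|\les p^{-1/2}|\wh\psi(\log p)|+p^{-1}\|\psi\|_{L^1}.
\]
Thus \eqref{poinc}, Lemma \ref{lem:primes}(i) and Plancherel's theorem give
\[
\Var_j(N_{j+1})\les\E_j\Big[e^{-j}\int\psi^2\,d\tau+e^{-9j}\int\tau^2\psi^2\,d\tau+y_j^{-1}\|\psi\|_{L^1}^2\Big].
\]
Since $|\psi|\les Z_{j+1}\omega$, the last two terms have expectation $O(e^{-j})$ by \eqref{F4}. For the first term, \eqref{hbound} gives
\[
e^{-j}\psi^2\les\frac1{n-j}\,Z_{j+1}e^{G_{j+1}}\big(1+|B-G_{j+1}|\big)^2\omega^2 .
\]
The increment $S_{j+1}-S_j$ is independent of the past, and $\E e^{2|S_{j+1}-S_j|}\les1$. Lemma \ref{lem:walk} therefore shows that
\[
\E\big[\Var_j(N_{j+1});\G_j\big]\les\frac{j^{-3/2}}{n-j}\int_\R e^b(1+b)\,\omega^2\,d\tau+e^{-j}
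\les\frac{k^{1/15}\log k}{j^{3/2}(n-j)}+e^{-j}.
\]
The sum of $j^{-3/2}(n-j)^{-1}$ over $j_0\le j<n$ is $O(k^{-7/6})$. By the orthogonality of martingale differences,
\begin{equation}\label{incr}
n\,\E\Big(\sum_{j=j_0}^{n-1}\ind_{\G_j}(N_{j+1}-N_j)\Big)^2\les k^{-1/10}\log k .
\end{equation}
On $\G_{2k}$, the sum in \eqref{incr} equals $W_n(\varphi)-N_{j_0}$. So \eqref{claim} follows from (i), \eqref{start} and \eqref{incr}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{S3}

\subsection{Gaussian approximation via integration by parts}

For $t\ge1$ and $T\ge1$, put
\[
e_c(t)=\exp\big(i(\log t)^{1/4}\re U(t)\big)-e^{-V(\varphi_c)/4},\qquad
\Delta_c(T)=\frac1T\int_T^{2T}e_c(t)\,dt .
\]

\begin{proposition}\label{prop:window}
For every $c\in\C^d$ and $T\ge e$, we have $\E|\Delta_c(T)|\les(\log T)^{-1/25}$.
\end{proposition}

Proving almost sure limit theorems through averaged characteristic functions is the method of Ibragimov and Lifshits \cite{IL99}. It requires a normal approximation for the difference of two members of the family. Such approximations were obtained from derivative estimates in \cite{BNT10} and \cite{BXZ23}, on the Wiener and Poisson spaces respectively. Here we first condition on the small primes, as in \cite{Har20,Har24}.

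\begin{proof}
We may assume that $T$ is large. Put
\[
k=\lfloor\log T-\tfrac1{10}\log\log T\rfloor,\quad \ell=e^k,\quad u=T/\ell\asymp k^{1/10},\quad K=10\log k,\quad v=W_k(\varphi_c).
\]
Let $\G=\G_k$ be the event of Proposition \ref{prop:chaos}. For a random variable $\xi$ depending on $t,t'\in[T,2T]$, write
\[
\langle\xi\rangle=\frac1{T^2}\int_T^{2T}\!\!\int_T^{2T}\E\big[|\xi|;\G\big]\,dt\,dt' .
\]
Since $\G\in\F_k$, we have $\langle\E_k\xi\rangle\le\langle\xi\rangle$. Below, $m$ runs over the $k$-rough integers. By multiplicativity,
\begin{equation}\label{split}
U(t)=\sum_m\frac{f(m)}{\sqrt m}\,U_k(t-\log m),
\end{equation}
and the $f(m)$ are orthonormal given $\F_k$. We will also use the bound
\begin{equation}\label{loc}
\E\Big[P_k\int_0^\infty(s+K\ell)^\beta|U_k(s)|^2ds;\ \G\Big]\les(K\ell)^\beta k^{-1/2}\log k,\qquad\beta\in\{0,1,2\}.
\end{equation}
For the range $s\le K\ell$, this follows from \eqref{Uk} and Proposition \ref{prop:chaos}(ii). For $s>K\ell$, use $(s+K\ell)^\beta\les\ell^\beta k^{-5}e^{s/\ell}$ and Lemma \ref{lem:smooth}(i).

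\step{i} We first study the empirical correlations
\[
\Gamma(t,t')\coloneqq\frac1t\int_0^t\ov{U(s)}\,U(s+t'-t)\,ds,
\]
and show that
\begin{equation}\label{Gam}
\langle\Gamma(t,t)-v\rangle+\langle\Gamma(t,t')\rangle\les k^{-1/2-1/11}.
\end{equation}
By \eqref{split}, $\E_k\Gamma(t,t)=t^{-1}\int_0^t|U_k(s)|^2\Phi_k(t-s)\,ds$. Lemma \ref{lem:smooth}(ii) then gives
\[
\E_k\Gamma(t,t)\les v,\qquad
|\E_k\Gamma(t,t)-v|\les\frac{P_k}T\int_0^\infty(s+K\ell)|U_k(s)|^2ds .
\]
Hence, by \eqref{loc},
\begin{equation}\label{mean}
\E[\Gamma(2T,2T);\G]\les k^{-1/2}\log k,\qquad
\langle\E_k\Gamma(t,t)-v\rangle\les k^{-3/5}(\log k)^2 .
\end{equation}

Let $U^t=U\ind_{[0,t]}$. For $t\le2T$, we have $U^t=U_{k'}\ind_{[0,t]}$ with $k'=\log(2T)$. By M.~Riesz's theorem, indicators of intervals are Fourier multipliers on $L^4(\R)$ with uniformly bounded norms. Together with \eqref{F4}, this gives
\begin{equation}\label{L4}
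\E_k\int|\wh{U^t}|^4\,d\tau\les\E_k\int|\wh U_{k'}|^4\,d\tau\les u^4\int|\wh U_k|^4\,d\tau\les u^4\ell^3Q_k .
\end{equation}
As a function of $t'-t$, the quantity $t\,\Gamma(t,t')$ is the cross-correlation of $U^t$ and $U^{2T}$. So Plancherel's theorem and \eqref{L4} yield
\begin{equation}\label{cross}
\frac1T\int_T^{2T}\E_k|\Gamma(t,t')|^2dt'\les T^{-3}\,\E_k\int|\wh{U^t}|^2|\wh{U^{2T}}|^2\,d\tau\les uQ_k .
\end{equation}

Next, let $\mathcal C(h)=\int\ov{U^t(s)}U^t(s-h)\,ds$, so that $\mathcal C(0)=t\,\Gamma(t,t)$ and $|\mathcal C|\le\mathcal C(0)$. By \eqref{der},
\[
|\partial_p\mathcal C(0)|\les p^{-1/2}|\mathcal C(\log p)|+p^{-1}\mathcal C(0).
\]
From \eqref{poinc} and Lemma \ref{lem:primes}(i), we deduce that
\[
\Var_k\big(\mathcal C(0)\big)\les\E_k\Big[\ell^{-1}\int(1+\ell^{-8}\tau^2)|\wh{U^t}(\tau)|^4\,d\tau+y_k^{-1}\mathcal C(0)^2\Big].
\]
We have
\[
\wh{U^t}(\tau)=\sum_{n\le e^t}\frac{f(n)}{n^{1/2+i\tau}}\int_0^{t-\log n}\kappa(s)e^{-i\tau s}ds,
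\]
and these integrals are $O((1+|\tau|)^{-1})$. Thus \eqref{hyper} gives $\E|\wh{U^t}(\tau)|^4\les T^4(1+|\tau|)^{-4}$, which also shows that $\mathcal C\in H^1(\R)$ almost surely. By \eqref{mom}, $\E\,\mathcal C(0)^2\les T^4$. So the terms with $\tau^2$ and $y_k^{-1}$ have expectation $O(1)$, and \eqref{L4} gives
\begin{equation}\label{var}
\E\big[\Var_k\Gamma(t,t);\G\big]\les u^2\,\E[Q_k;\G]+T^{-2}.
\end{equation}
By Proposition \ref{prop:chaos}(ii), $u^2\,\E[Q_k;\G]\les k^{-37/30}\log k$. Now \eqref{Gam} follows from \eqref{mean}, \eqref{cross}, \eqref{var} and the Cauchy--Schwarz inequality.

\step{ii} We use the classical device of writing $\log n$ as a sum over the prime divisors of $n$. Put
\[
\Sigma(t)\coloneqq\sum_{p>y_k}\frac{\log p}{\sqrt p}f(p)\,U(t-\log p).
\]
By \eqref{split},
\[
tU(t)-\Sigma(t)=\sum_m\frac{f(m)}{\sqrt m}\Big(t-\sum_{p\mid m}\log p\Big)U_k(t-\log m).
\]
The factor in parentheses equals $t-\log m$ when $m$ is squarefree, and lies in $[0,2T]$ for every $m$ that contributes. The sum of $1/m$ over the non-squarefree $m\le e^{2T}$ is $O(\Phi_k(2T)/y_k)$. Since $\Phi_k(2T)\les P_kT$ and $T^2\le y_k$, we get
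\[
\frac1T\int_T^{2T}\E_k|U(t)-\Sigma(t)/t|^2dt\les\frac{P_k}{T^2}\int_0^\infty(s^2+1)|U_k(s)|^2ds .
\]
By \eqref{loc}, this implies
\begin{equation}\label{wirs}
\langle U(t)-\Sigma(t)/t\rangle\les\frac Ku\,k^{-1/4}\sqrt{\log k}\les k^{-1/4-1/11}.
\end{equation}

\step{iii} We now integrate by parts in each large prime. Let $a=k^{1/4}$, $\eps\in\{0,1\}$ and $\theta\in[-1,1]$, and put
\[
\Xi=a\re\big(U(t)-\eps U(t')\big).
\]
For $p>y_k$, write $A_p=U(t-\log p)$ and $B_p=U(t-\log p)-\eps U(t'-\log p)$. A superscript $\circ$ means that the multiples of $p$ are omitted from all sums, so that the resulting variable is independent of $f(p)$. We have the exact identity
\[
U(s)=U^\circ(s)+p^{-1/2}f(p)\,U(s-\log p).
\]
Together with \eqref{mom} and Taylor's formula, it gives
\begin{align*}
\ov{A_p}&=\ov{A_p^\circ}+p^{-1/2}\,\ov{f(p)}\ \ov{U^\circ(t-2\log p)}+O_{L^2}(1/p),\\
e^{i\theta\Xi}&=e^{i\theta\Xi^\circ}\Big(1+i\theta ap^{-1/2}\re\big(f(p)B_p^\circ\big)\Big)+O_{L^2}(a^2T/p).
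\end{align*}
Multiply these two expansions with $\ov{f(p)}$ and average over $f(p)$. The terms proportional to $\ov{f(p)}$ and $\ov{f(p)}^2$ vanish, and $\ov{f(p)}\re(f(p)B_p^\circ)$ has average $B_p^\circ/2$. Removing the superscripts again with the help of \eqref{mom}, we obtain
\[
\E_k\big[\ov{f(p)A_p}\,e^{i\theta\Xi}\big]=\frac{i\theta a}{2\sqrt p}\,\E_k\big[\ov{A_p}B_p\,e^{i\theta\Xi}\big]+O_{L^1}(T^2/p).
\]
Multiplying by $(\log p)/(t\sqrt p)$ and summing over $p>y_k$, we find that
\begin{equation}\label{ibp}
\E_k\Big[\frac{\ov{\Sigma(t)}}t\,e^{i\theta\Xi}\Big]
=\frac{i\theta a}2\,\E_k\Big[e^{i\theta\Xi}\,\frac1t\sum_{p>y_k}\frac{\log p}p\,\ov{A_p}B_p\Big]+O_{L^1}(1/T).
\end{equation}
By Lemma \ref{lem:primes}(ii),
\[
\frac1t\sum_{p>y_k}\frac{\log p}p\,\ov{A_p}B_p
=\frac1t\int_\ell^\infty\ov{U(t-s)}\big(U(t-s)-\eps U(t'-s)\big)\,ds+O_{L^1}(T^{-1/2}).
\]
If the range $0\le s\le\ell$ is added, the first term on the right becomes $\Gamma(t,t)-\eps\Gamma(t,t')$. The added part is at most $2T^{-1}\int_0^\ell(|U(t-s)|^2+|U(t'-s)|^2)\,ds$ in absolute value. By \eqref{mean}, its $\langle\cdot\rangle$-norm is
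\[
O\big(u^{-1}\E[\Gamma(2T,2T);\G]\big)=O(k^{-3/5}\log k).
\]

Put $\Theta(\theta)=\E_ke^{i\theta\Xi}$. Combining the last estimates with \eqref{Gam}, \eqref{wirs} and \eqref{ibp}, we get, uniformly in $\theta$,
\begin{equation}\label{stein}
\Big\langle\E_k\big[\ov{U(t)}\,e^{i\theta\Xi}\big]-\frac{i\theta av}2\,\Theta(\theta)\Big\rangle\les k^{-1/4-1/11}.
\end{equation}
Taking complex conjugates and replacing $\theta$ by $-\theta$, we see that \eqref{stein} also holds with $U(t)$ in place of $\ov{U(t)}$. When $\eps=1$, exchanging $t$ and $t'$ shows that it holds with $-\ov{U(t')}$ and with $-U(t')$ as well. Since $\Theta'(\theta)=i\,\E_k[\Xi e^{i\theta\Xi}]$, it follows that
\[
\Big\langle\Theta'(\theta)+\frac{(1+\eps)a^2v}2\,\theta\,\Theta(\theta)\Big\rangle\les k^{-1/11}.
\]
As $\Theta(0)=1$ and $v\ge0$, integrating this linear equation over $[0,1]$ yields
\begin{equation}\label{char}
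\big\langle\E_ke^{i\Xi}-e^{-(1+\eps)a^2v/4}\big\rangle\les k^{-1/11}.
\end{equation}

\step{iv} Expand the square below, and use \eqref{char} with $\eps=1$ for the quadratic term and with $\eps=0$ for the linear term. This gives
\[
\E\Big[\Big|\frac1T\int_T^{2T}e^{ia\re U(t)}dt-e^{-a^2v/4}\Big|^2;\ \G\Big]\les k^{-1/11}.
\]
By Proposition \ref{prop:chaos}, $\PP(\G^c)\les k^{-1/16}$ and $\E|e^{-a^2v/4}-e^{-V(\varphi_c)/4}|\les k^{-1/25}$. Finally, $|(\log t)^{1/4}-a|\les k^{-3/4}\log k$ on $[T,2T]$ and $\E|U(t)|\les1$. Since $k\asymp\log T$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1} and Theorem \ref{main2}(i)}

Fix $c\in\C^d$ and let $T=\log R$. By \eqref{Uk} and the substitution $x=e^t$,
\[
\wh{\rho_R[\bY]}(c)-\wh\bg(c)=\frac1{\log T}\int_1^Te_c(t)\frac{dt}t
=\frac1{\log T}\Big(\int_1^T\Delta_c(T')\frac{dT'}{T'}+O(1)\Big).
\]
The second equality follows from Fubini's theorem, since $\int_{t/2}^t(T')^{-2}dT'=1/t$. By Proposition \ref{prop:window},
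\[
\E\int_e^\infty\frac{|\Delta_c(T')|}{T'\log T'}\,dT'<\infty .
\]
So this integral is almost surely finite, and Kronecker's lemma shows that $\wh{\rho_R[\bY]}(c)\to\wh\bg(c)$ almost surely. By Fubini's theorem, almost surely this convergence holds for Lebesgue-almost every $c$. Dominated convergence and Remark \ref{rem1}(i) complete the proof of Theorem \ref{main1}.

For Theorem \ref{main2}(i), cut $[0,T]$ into the windows $[2^{-r}T,2^{1-r}T]$ with $2^{-r}T\ge\sqrt T$ and an initial interval of length at most $2\sqrt T$. Proposition \ref{prop:window} gives
\[
\E\big|\wh{\nu_R[\bY]}(c)-\wh\bg(c)\big|\les(\log\log R)^{-1/25}.
\]
By dominated convergence in $c$, we conclude that $\E\dist(\nu_R[\bY],\bg)\to0$. \qed

\subsection{Proof of Theorem \ref{main2}(ii)--(iii) via large excursions}

We will twice use the following consequence of L\'evy's zero-one law:
\begin{equation}\label{levy}
\text{if }\limsup_{k\to\infty}\PP(E\mid\F_k)>0\text{ almost surely, then }\PP(E)=1 .
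\end{equation}

\step{i} We show that, almost surely,
\begin{equation}\label{spike}
\limsup_{k\to\infty}\frac{\sqrt k\,W_k}{\log k}=\infty ,
\end{equation}
where $k$ runs over the reals. Compare the integral test in \cite{Hu15} for branching random walks.

Put $\lambda_n=n\log n$ and
\[
q_n=\PP\Big(\sup_{2^n\le k\le2^{n+1}}W_k\ge\lambda_nW_{2^n}\,\Big|\,\F_{2^n}\Big),\qquad
r_n=\PP\big(W_{2^{n+1}}>\tfrac45W_{2^n}\mid\F_{2^n}\big).
\]
By Proposition \ref{prop:chaos}(iii) and the Borel--Cantelli lemma, $2^{n/2}W_{2^n}\to V_\infty>0$ almost surely. If $2^{n/2}W_{2^n}>1/n$ and $W_{2^{n+1}}>\frac45W_{2^n}$, then
\[
2^{(n+1)/2}W_{2^{n+1}}-2^{n/2}W_{2^n}>\frac1{10n}.
\]
By Proposition \ref{prop:chaos}(iii), this has probability $O(n2^{-n/25})$. Hence $\sum_n\lambda_n\E[r_n;2^{n/2}W_{2^n}>1/n]$ is finite, and $\lambda_nr_n\to0$ almost surely.

A single large prime multiplies $W$ by at most $2$. Stop the martingale $W_k/W_{2^n}$ when it first reaches $\lambda_n$, or at time $2^{n+1}$. For large $n$, optional stopping gives
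\[
1\le2\lambda_nq_n+\lambda_nr_n+\tfrac45 .
\]
Thus $q_n\ge1/(20\lambda_n)$ for all large $n$, and $\sum_nq_n=\infty$ almost surely. By the conditional Borel--Cantelli lemma, for infinitely many $n$ there is $k\in[2^n,2^{n+1}]$ with $W_k\ge\lambda_nW_{2^n}$. Since $\log k\asymp n$ for these $k$, we obtain \eqref{spike}.

\step{ii} We transfer these excursions to the mean square of $X$. Put
\[
\A_T(g)=\frac1T\int_0^\infty e^{-2s/T}|g(s)|^2ds,\qquad T_k=10e^k\log k .
\]
By Lemma \ref{lem:smooth}(i), almost surely $\Lambda_j\le j^2$ for all large integers $j$. Taking $j=\lceil k\rceil$, we get
\[
P_k\int_{T_k}^\infty|X_k|^2\les k^{-10/e}\Lambda_j=o(1/k).
\]
Therefore $\A_{T_k}(X_k)\gtrsim(W_k-1/k)/\log k$ for all large $k$, and \eqref{spike} gives
\begin{equation}\label{spike2}
\limsup_{k\to\infty}\sqrt k\,\A_{T_k}(X_k)=\infty\quad\text{almost surely}.
\end{equation}

Let $T=T_k$ and $k'>k$. By Plancherel's theorem,
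\[
\A_T(X_{k'})=\A_T(X_k)\int_\R\Big|\frac{F_{k'}}{F_k}\Big(\frac12+\frac1T+i\tau\Big)\Big|^2\mu(d\tau)
\]
for an $\F_k$-measurable probability measure $\mu$. By Jensen's inequality, the last integral is at least $e^\xi$, where
\[
\xi=2\re\sum_{y_k<p\le y_{k'}}\ \sum_{r\ge1}b_{p,r}f(p)^r
\]
and the coefficients are $\F_k$-measurable with $|b_{p,r}|\le p^{-r/2}$. Given $\F_k$, the sum of the terms with $r=1$ is symmetric, and the rest has second moment $O(1/y_k)$. So $\PP(\xi\ge-1\mid\F_k)\ge1/3$ for large $k$. As $k'\to\infty$, $\A_T(X_{k'})\to\A_T(X)$ in $L^1(\PP(\cdot\mid\F_k))$. Hence
\[
\PP\big(\A_{T_k}(X)\ge e^{-1}\A_{T_k}(X_k)\mid\F_k\big)\ge1/3 .
\]
By \eqref{spike2} and \eqref{levy}, for any $L$ and $T_0$ there is almost surely some $T\ge T_0$ with $\sqrt{\log T}\,\A_T(X)\ge L$.

Now put $\sigma^2(T)=T^{-1}\int_0^T|X|^2$. Integration by parts gives
\[
\A_T(X)=2\int_0^\infty re^{-2r}\sigma^2(rT)\,dr .
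\]
If $\sqrt{\log T}\,\sigma^2(T)$ were bounded for large $T$, then so would be $\sqrt{\log T}\,\A_T(X)$. This proves Theorem \ref{main2}(iii). Since $T\sigma^2(T)$ is non-decreasing, we also get, along the integers $j$,
\begin{equation}\label{spike3}
\limsup_{j\to\infty}\sqrt j\,\sigma^2(e^j)=\infty\quad\text{almost surely}.
\end{equation}

\step{iii} Let $\mathcal I\subset[0,\infty)$ be a deterministic measurable set of positive lower density. Choose $C\ge3$ such that $I_T\coloneqq\mathcal I\cap[2T,CT]$ has measure at least $T$ for all large $T$. We claim that, almost surely, for every $L>0$ there are arbitrarily large $T$ with
\begin{equation}\label{many}
\big|\{t\in I_T:|Y(e^t)|\ge L\}\big|\ge T/64 .
\end{equation}

We isolate the largest primes, as in the lower bounds of \cite{Har20,Har23}. Let $T=e^j$ with $j$ an integer, and let $t\in[2T,CT]$. Since $t-T\ge t/2$, we have $X(t)=X'+X''$, where $X'$ depends only on the primes with $\log p\le t-T$, and
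\[
X''=\sum_{\log p>t-T}\frac{f(p)}{\sqrt p}\,X(t-\log p).
\]
The coefficients $X(t-\log p)$ are $\F_j$-measurable, and the primes in this sum exceed $y_j$. Given the smaller primes, $X''$ is symmetric, with variance
\[
D(t)=\sum_{\log p>t-T}\frac{|X(t-\log p)|^2}p
\]
and fourth moment at most $2D(t)^2$. The Paley--Zygmund inequality and the bound $\max_\pm|X'\pm X''|\ge|X''|$ give
\begin{equation}\label{PZ}
\PP\big(|X(t)|^2\ge D(t)/2\mid\F_j\big)\ge1/16 .
\end{equation}

Only primes with $\log p\le t\le CT$ contribute to $D(t)$. So Lemma \ref{lem:primes}(ii), applied with $U=X$, gives
\[
D(t)\ge\sigma^2(T)/C-\eta(t),\qquad\text{where }\eta(t)\ge0\text{ and }\E\eta(t)\les T^{-1/2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $j$ we have $\eta(t)\le T^{-1/4}$ outside a subset of $[2T,CT]$ of measure at most $T^{7/8}$. In view of \eqref{spike3}, there are almost surely infinitely many $j$ for which $D(t)\ge2L^2/\sqrt j$ on at least half of $I_T$.

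For such $j$, \eqref{PZ} and the inequality $\log t\ge j$ show that the proportion of $t\in I_T$ with $|Y(e^t)|\ge L$ has conditional expectation at least $1/32$. This proportion is then at least $1/64$ with conditional probability at least $1/64$. For each $j_1$, apply \eqref{levy} to the event that \eqref{many} holds with $T=e^j$ for some $j\ge j_1$. The claim follows.

\step{iv} For $t>1$, write $H(e^t)M(e^t)=r(t)Y(e^t)$, where $r$ is deterministic, and put $\mathcal I_\eps=\{t>1:r(t)\ge\eps\}$.

Suppose first that some $\mathcal I_\eps$ has positive lower density. By \eqref{many} with $R=e^{CT}$, almost surely, for every $L$,
\[
\limsup_{R\to\infty}\nu_R[HM]\big(\{|z|\ge\eps L\}\big)\ge\frac1{64C}.
\]
So the family $\nu_R[HM]$ is not tight, and it does not converge weakly to a probability measure. The case $r\equiv1$ gives the assertion about $Y$.

Otherwise, there is a sequence $T_n\to\infty$ with $|\mathcal I_{1/n}\cap[0,T_n]|\le T_n/n$. By \eqref{harper}, with $R_n=e^{T_n}$,
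\[
\E\int_\C\min(1,|z|)\,\nu_{R_n}[HM](dz)\les\frac1n+\frac1{T_n}\longrightarrow0 .
\]
Along a subsequence, $\nu_{R_n}[HM]\Longrightarrow\delta_0$ almost surely, so $\delta_0$ is the only possible limit. This proves Theorem \ref{main2}(ii). \qed

\begin{remark}
We have not tried to optimize the exponent $1/25$, since any positive exponent gives Theorem \ref{main1}. We also treat only the Steinhaus model. For Rademacher functions, the law of the walk in Lemma \ref{lem:walk}(i) depends on $\tau$, and the frequencies near $\tau=0$ would need a separate analysis.
\end{remark}

\appendix

\section{Proofs of Lemmas \ref{lem:walk}, \ref{lem:smooth} and \ref{lem:primes}}\label{APP}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
(i) Put $r=p^{-1/2}$ and $z=f(p)p^{-i\tau}$. Under $Z_k(\tau)\,d\PP$, the variables $z$ attached to the primes $p\le y_k$ are independent, and each has the Poisson kernel $(1-r^2)/|1-rz|^2$ as its density. So $z$ has the law of $(w_p+r)/(1+rw_p)$. With this substitution, the step of $G$ at $p$ is
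\[
2\log\frac{1-r^2}{|1-rz|}=2\log|1+rw_p| .
\]

(ii) Let $\psi$ be an odd function that is non-negative on $(0,\infty)$ and has bounded derivatives of orders $0$ to $3$. Put $B=b+2$ and $\sigma_q^2=\Var(S_j-S_q)=2(j-q)+O(1)$. With $\mathcal N$ a standard real Gaussian variable, define
\[
u_q(x)=\E\psi(B-x+\sigma_q\mathcal N).
\]
Then $u_q(x)\ge0$ for $x\le B$, and $\|u_q'''\|_\infty\les(1+\sigma_q)^{-3}$. Each step of $S$ has the same first two moments as the Gaussian variable it replaces. By Taylor's formula, $u_q(S_q)$ is a martingale up to a drift whose total variation is
\[
\les\sum_{p\le y_j}p^{-3/2}(1+j-\log\log p)^{-3/2}\les j^{-3/2}.
\]
Stop the walk when it first exceeds $b$. At that moment it is at most $B$, so $u_q(S_q)\ge0$. Hence
\[
\E[\psi(B-S_j);\mathcal B]\le u_{-1}(0)+O(j^{-3/2}).
\]
Write $\sigma=\sigma_{-1}\asymp\sqrt j$, and note that $B-S_j\ge2$ on $\mathcal B$.

For $\psi=\tanh$, we have $u_{-1}(0)\les B/\sigma$, which gives the first bound. For $\psi(x)=x(1+x^2)^{-2}$, we have
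\[
u_{-1}(0)=\int_0^\infty\psi(x)\,\frac{e^{-(x-B)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\big(1-e^{-2Bx/\sigma^2}\big)\,dx
\les\frac B{\sigma^3}\int_0^\infty x\psi(x)\,dx\les\frac B{\sigma^3}.
\]
Since $e^{-x}(1+x)^2\les\psi(x)$ for $x\ge2$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
(i) Let $\delta=e^{-j}\le1/e$. For $p\le y_j$, we have $p^\delta=1+O(\delta\log p)$. So Mertens' estimates give
\begin{equation}\label{rankin}
\sum_{n\ j\text{-smooth}}n^{\delta-1}=\prod_{p\le y_j}(1-p^{\delta-1})^{-1}\les e^j .
\end{equation}
By orthogonality, $e^j\,\E\Lambda_{j,j}$ equals the sum in \eqref{rankin} divided by $1-\delta$. Since $X_q(s)$ is a martingale in $q$, the process $\Lambda_{q,j}$ is a submartingale in $q$. Doob's inequality gives the second assertion.

(ii) Every integer is uniquely the product of a $k$-smooth and a $k$-rough integer. Therefore
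\[
w\le\sum_{n\le e^w}\frac1n\le\frac{\Phi_k(w)}{P_k}.
\]
Put $A=10e^k\log k$. By \eqref{rankin}, the sum of $1/n$ over the $k$-smooth $n>e^A$ is $O(k^{-10}/P_k)$. Hence
\[
w+A+1\ge\sum_{n\le e^{w+A}}\frac1n\ge\frac{\Phi_k(w)}{P_k}\big(1-O(k^{-10})\big).
\]
These two inequalities prove the assertion for $w\le ke^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
The prime number theorem with the classical error term (see \cite[Chapter 6]{MV07}) gives a constant $c_0>0$ such that
\begin{equation}\label{PNT}
\sum_{\log p\in I}\frac{\log p}p=|I|+O\big(e^{-c_0\sqrt\ell}\big)
\end{equation}
for all $\ell\ge1$ and all bounded intervals $I\subset[\ell,\infty)$.

(i) Cut $[e^k,\infty)$ into intervals $I$ of length $\delta=e^{-4k}$. By \eqref{PNT}, $\sum_{\log p\in I}1/p\les\delta e^{-k}$. Moreover,
\[
\sup_I|g|^2\le\frac2\delta\int_I|g|^2+2\delta\int_I|g'|^2 .
\]
Multiplying these bounds and summing over $I$ gives the result.

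(ii) Since $g$ vanishes on $(T,\infty)$, we may assume that $J\subset[\sqrt T,T]$. By orthogonality,
\[
\E|U(s)-U(s')|^2\les|s-s'|+e^{-|s|}\qquad\text{whenever }|s-s'|\le1 .
\]
Cut $J$ into $O(T^2)$ intervals $I$ of length at most $1/T$, and choose $s_I\in I$. By \eqref{mom}, we have $\E|g(s_I)|\les1$ and, for $s\in I$,
\[
\E|g(s)-g(s_I)|\les T^{-1/2}+e^{-|t-s_I|/2}+e^{-|t'-s_I|/2}.
\]
Replace $g$ by $g(s_I)$ on each $I$, both in the sum and in the integral. By \eqref{PNT}, the total error in $L^1(\PP)$ is $O(\sqrt T)$. The remaining difference is $O(T^2e^{-c_0T^{1/4}})$ in $L^1(\PP)$, again by \eqref{PNT}.
\end{proof}

\end{document}
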